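\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\indent{\bf #1}}
\newcommand{\eop}{\ \ $\square$\medskip}

\begin{document}

\begin{center}
{\huge\bf Forcing the Weak Lefschetz Property:\\[4pt] a proof by differentiation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
ABSTRACT. Migliore and Zanello determined the Hilbert functions all of whose
artinian algebras have the Weak Lefschetz Property (WLP), by combining Green's
hyperplane restriction theorem with a theorem of Wiebe. We give a short proof
that uses neither result, and no generic initial ideals. Its main step is to
differentiate one linear relation with respect to the coefficients of the
generic linear form. The only result we quote is Macaulay's theorem, which
already appears in the statement.

\bigskip
Throughout, $k$ is a field of characteristic zero, $R=k[x_1,\dots,x_r]$ has the
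standard grading, and $A=R/I$ is a graded artinian quotient with Hilbert
function $h_i=\dim_kA_i$. We write $\rho_i$ for the rank of the map
$A_{i-1}\to A_i$ given by multiplication by a generic linear form. The algebra
$A$ has the {\it Weak Lefschetz Property} ({\it WLP}) when each of these maps is
injective or surjective.

The Hilbert functions for which some algebra has the WLP were found in [HMNW].
Those for which every algebra has it were found by Migliore and Zanello ([MZ],
Theorem 5), and Zanello and Zylinski [ZZ] later treated the Strong Lefschetz
Property. The proof in [MZ] is brief because it rests on two substantial
results. Necessity is taken from Wiebe's theorem on Gotzmann ideals ([Wi],
Theorem 4.2), and sufficiency from Green's hyperplane restriction theorem [Gr1].
We know of two approaches to the latter. The original one, refined in [Ca], is a
double induction with two generic forms, followed by a case analysis of binomial
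expansions. The other [Gr2] goes through generic initial ideals. It needs their
existence, Galligo's theorem [Ga] that they are Borel-fixed, and their behavior
under hyperplane sections.

Here we prove the theorem of [MZ] directly. We choose a monomial basis of $A_i$
greedily, using the generic linear form as one of the variables. The product rule
then shows that these basis monomials have exactly $\rho_i$ divisors of degree
$i-1$, and Macaulay's theorem bounds that number from below. The whole proof
consists of Lemma 3 and the two paragraphs following Theorem 4. It has no
induction, and no computation with binomial coefficients beyond their
definition.

The ingredients have a history. Lemma 3 is the small part of the theory of generic
initial ideals that the problem requires, and the closest earlier argument is the
one in [Gr2]. Greedy bases in generic coordinates are familiar from algebraic
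shifting [Ka]. Differentiating a dependence relation is the classical device
behind generalized Wronskians (see [Iz] and its references). Testing necessity on
the lex-segment ideal is Wiebe's idea. Our contribution is the direct proof of
Lemma 3 and the resulting shortcut, which we have not found in the literature.

\medskip
We begin with some notation and with Macaulay's theorem.

\head{Definition-Remark 1.} i). Given $n,i\geq 1$, there is a unique way to write
$n=\sum_{s=j}^i\binom{n_s}{s}$ with $n_i>n_{i-1}>\dots>n_j\geq j\geq 1$ ([BH],
Lemma 4.2.6). We put
$$\partial_i(n)=\sum_{s=j}^i\binom{n_s-1}{s-1},\qquad \partial_i(0)=0.$$
This is the number denoted by $(n_{(i)})^{-1}_{-1}$ in [MZ]. If $n\leq i$, then
the expansion of $n$ consists of $n$ terms $\binom ss$, and so $\partial_i(n)=n$.

ii). The {\it shadow} $\partial M$ of a set $M$ of monomials of degree $i$ is the
set of monomials of degree $i-1$ that divide some member of $M$.

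iii). Monomials of a given degree are listed in decreasing lexicographic order,
with $x_1>\dots>x_r$. Thus the multiples of $x_1$ come first and, for $r\geq 2$,
the monomials in $x_{r-1},x_r$ alone come last.

\head{Theorem 2} (Macaulay). {\it i). Every set $M$ of monomials of degree
$i\geq1$ satisfies $|\partial M|\geq\partial_i(|M|)$. Equality holds if $M$
consists of the last $|M|$ monomials of degree $i$.

ii). If $h_0,h_1,\dots$ is the Hilbert function of a graded quotient of $R$, then
there is a monomial ideal $J\subset R$, the lex-segment ideal, such that for
every $i$ the monomials of degree $i$ outside $J$ are the last $h_i$ ones.}

\head{Proof.} See [Ma], or [BH], Section 4.2. The original proof, like the one in
[CL], is combinatorial and makes no use of hyperplane sections.\eop

The next lemma identifies $\rho_i$ with the size of a shadow.

\head{Lemma 3.} {\it For each $i\geq1$ there is a set $M$ of $h_i$ monomials of
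degree $i$ in $r$ variables such that $|\partial M|=\rho_i$.}

\head{Proof.} Let $a_1,\dots,a_r$ be indeterminates, and set
$$K=k(a_1,\dots,a_r),\qquad B=K\otimes_kA,\qquad L=a_1x_1+\dots+a_rx_r.$$
Then $\dim_K LB_{i-1}=\rho_i$, because a minor of the matrix of $\cdot L$ is a
nonzero polynomial in the $a_j$ exactly when it is nonzero at a generic point of
$k^r$. Differentiation with respect to $a_j$, acting on the factor $K$, is a
derivation $D_j$ of $B$. It vanishes on $A$, and $D_j(L)=x_j$.

Take $L>x_2>\dots>x_r$ as the variables of $K\otimes_kR$, and list their
monomials of degree $i$. Cross out each monomial that is, in $B$, a $K$-linear
combination of earlier ones (in particular, each one that is zero in $B$). The
remaining monomials form a basis $M$ of $B_i$, so $|M|=h_i$. The multiples of $L$
come first in the list, so those lying in $M$ form a basis of $LB_{i-1}$. Hence
there are exactly $\rho_i$ of them.

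We claim that {\it if $Lw$ is crossed out, then so is $x_jw$ for every
$j\geq2$}. Indeed, suppose that in $B$
$$Lw=\sum_{v>w}c_v\,Lv,\qquad c_v\in K,$$
where $v$ runs over monomials of degree $i-1$. For any monomial $v$ we have
$D_j(Lv)=e_v\,x_jv$, where $e_v\geq1$ is the exponent of $L$ in $Lv$. Applying
$D_j$ to the relation therefore gives
$$e_w\,x_jw=\sum_{v>w}\bigl(D_j(c_v)\,Lv+c_ve_v\,x_jv\bigr).$$
Since $Lv>x_jv>x_jw$, and $e_w\neq0$ in $K$, the claim follows.

By the claim, $w\in\partial M$ if and only if $Lw\in M$. Thus
$|\partial M|=\rho_i$.\eop

The characterization now follows.

\head{Theorem 4} (Migliore--Zanello). {\it Let $H$: $1,h_1,\dots,h_e,h_{e+1}=0$
be a sequence allowed by Macaulay's theorem, and set $t=\min\{i: h_i\leq i\}$. The
WLP holds for every artinian algebra with Hilbert function $H$ if and only if
\begin{equation}\label{cond}
h_{i-1}=\partial_i(h_i)\qquad\text{for all } 0<i<t.
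\end{equation}}

\head{Proof.} Assume (\ref{cond}), and let $A$ have Hilbert function $H$. Lemma 3
and Theorem 2, i) give
\begin{equation}\label{rank}
\rho_i\geq\partial_i(h_i)\qquad\text{for all } i\geq1.
\end{equation}
For $0<i<t$ the right-hand side is $h_{i-1}$, so a generic linear form $\ell$ is
injective on $A_{i-1}$. For $i=t$ it is $h_t$, because $h_t\leq t$, and so
$\ell A_{t-1}=A_t$. Multiplying by $A_{i-t}$, we get $\ell A_{i-1}=A_i$ for all
$i\geq t$. Hence $A$ has the WLP.

Conversely, assume that (\ref{cond}) fails for some $i$ with $0<i<t$. Let
$A=R/J$, with $J$ as in Theorem 2, ii), and let $M$ be the set of monomials of
degree $i$ outside $J$. We show that no linear form $\ell$ has maximal rank from
$A_{i-1}$ to $A_i$. The shadow $\partial M$ lies outside $J$ and has
$\partial_i(h_i)\neq h_{i-1}$ elements, so it misses some monomial $w\notin J$ of
degree $i-1$. Then $x_jw\in J$ for all $j$, and $\ell$ is not injective. Next,
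$i<t$ gives $h_i\geq i+1$. Thus $r\geq2$, and $M$ contains all $i+1$ monomials of
degree $i$ in $x_{r-1},x_r$, so that setting the other variables to zero kills
$J_i$. If we had $R_i=\ell R_{i-1}+J_i$, this substitution would make all binary
forms of degree $i$ multiples of a single linear form, which is impossible. Hence
$\ell$ is not surjective either.\eop

The algebra used in the second paragraph depends only on $H$, so we also recover
the following fact from [MZ].

\head{Corollary 5.} {\it A finite Hilbert function forces the WLP if and only if
its lex-segment algebra has the WLP.}

\head{Remark 6.} i). By Pascal's rule, (\ref{rank}) is equivalent to Green's
bound for $\dim_k(A/\ell A)_i$. Thus that bound, in characteristic zero, is
proved above and not assumed.

ii). Characteristic zero is the standing hypothesis of [MZ]. We used it only to
know that $k$ is infinite and to divide by $e_w\leq i$. Since (\ref{rank}) is
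needed only for $i\leq t$, the proof also works over infinite fields of
characteristic greater than $t$. Unlike the argument of [Gr1], it does not cover
smaller positive characteristics.

\medskip
Some textbooks, including [BH], derive Macaulay's inequality from Green's
theorem. To show that our proof does not depend on the latter even indirectly, we
close by deducing the inequality of Theorem 2, i) from Lemma 3. A reader who
accepts Macaulay's theorem can skip this. The division into two cases is modeled
on Frankl's proof of the Kruskal--Katona theorem [Fr].

\head{Proposition 7.} {\it Let $M$ be a set of monomials of degree $i$, and let
$n_i>\dots>n_j\geq j\geq1$. If $|M|\geq\sum_{s=j}^i\binom{n_s}{s}$, then
$|\partial M|\geq\sum_{s=j}^i\binom{n_s-1}{s-1}$.}

\head{Proof.} We use induction on the number $r$ of variables, the case $r=1$
being trivial. Apply Lemma 3 to the quotient of $R$ by the monomials that divide
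no member of $M$. Here $h_i=|M|$ and $\rho_i\leq h_{i-1}=|\partial M|$. Replacing
$M$ by the set constructed in the lemma, we may therefore assume that
$L\cdot\partial M\subseteq M$ for one of the variables $L$. Let $E$ be the set of
members of $M$ not divisible by $L$. Then $|\partial M|=|M|-|E|$, so Pascal's rule
finishes the proof if $|E|\leq\sum_{s=j}^i\binom{n_s-1}{s}$.

Otherwise, let $q$ be the largest index with $n_q=q$, or $q=j-1$ if there is
none. Then $n_s=s$ for $j\leq s\leq q$, and
$|E|\geq\sum_{s>q}\binom{n_s-1}{s}+\binom qq$. The set $E$ involves $r-1$
variables, so we may apply the inductive hypothesis $p$ times, discarding before
each step any term with lower entry $0$. For $1\leq p\leq i$, the $p$-th iterated
shadow of $E$ thus satisfies
$$|\partial^pE|\geq\sum_{s>q}\binom{n_s-1-p}{s-p}+\binom{q-p}{q-p},$$
where terms with negative lower entry are omitted. Since
$L\cdot\partial M\subseteq M$, the shadow $\partial M$ contains the pairwise
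disjoint sets $L^{p-1}\partial^pE$. Summing over $p$, we obtain
$$|\partial M|\geq\sum_{s>q}\binom{n_s-1}{s-1}+q
\geq\sum_{s=j}^i\binom{n_s-1}{s-1},$$
because each term with $j\leq s\leq q$ equals $1$.\eop

\bigskip\noindent{\bf\huge References}

\bigskip
\begingroup\parindent=0pt\parskip=2pt

[BH] \ W. Bruns and J. Herzog: {\it Cohen-Macaulay rings}, Cambridge Studies in
Advanced Mathematics 39, revised edition (1998), Cambridge University Press.

[Ca] \ G. Caviglia: {\it A hyperplane restriction theorem and applications to
reductions of ideals}, Proc. Amer. Math. Soc. Ser. B 9 (2022)
(arXiv:2104.11836).

[CL] \ G.F. Clements and B. Lindstr\"om: {\it A generalization of a combinatorial
theorem of Macaulay}, J. Combinatorial Theory 7 (1969), 230--238.

[Fr] \ P. Frankl: {\it A new short proof for the Kruskal--Katona theorem},
Discrete Math. 48 (1984), 327--329.

[Ga] \ A. Galligo: {\it \`A propos du th\'eor\`eme de pr\'eparation de
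Weierstrass}, Lecture Notes in Math. 409 (1974), Springer, 543--579.

[Gr1] \ M. Green: {\it Restrictions of linear series to hyperplanes, and some
results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389 (1989), Springer,
76--86.

[Gr2] \ M. Green: {\it Generic initial ideals}, in: Six Lectures on Commutative
Algebra, Progress in Mathematics 166 (1998), Birkh\"auser, 119--186.

[HMNW] \ T. Harima, J. Migliore, U. Nagel and J. Watanabe: {\it The Weak and
Strong Lefschetz Properties for Artinian $K$-Algebras}, J. Algebra 262 (2003),
99--126.

[Iz] \ S. Izumi: {\it Spaces of polynomial functions of bounded degrees on an
embedded manifold and their duals}, arXiv:1102.2813.

[Ka] \ G. Kalai: {\it Algebraic shifting}, Adv. Stud. Pure Math. 33 (2002),
121--163.

[Ma] \ F.S. Macaulay: {\it Some properties of enumeration in the theory of
modular systems}, Proc. London Math. Soc. (2) 26 (1927), 531--555.

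[MZ] \ J. Migliore and F. Zanello: {\it The Hilbert functions which force the
Weak Lefschetz Property}, J. Pure Appl. Algebra 210 (2007), 465--471
(arXiv:math/0609150).

[Wi] \ A. Wiebe: {\it The Lefschetz Property for componentwise linear ideals and
Gotzmann ideals}, Comm. Algebra 32 (2004), 4601--4611.

[ZZ] \ F. Zanello and J.V. Zylinski: {\it Forcing the Strong Lefschetz and the
Maximal Rank Properties}, J. Pure Appl. Algebra 213 (2009), 1026--1030
(arXiv:0804.2877).

\endgroup
\end{document}
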